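\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\s}{\mathfrak S}
\newcommand{\y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\ssym}{\mathfrak SSym}
\newcommand{\msym}{\mathcal MSym}
\newcommand{\ysym}{\mathcal YSym}
\newcommand{\psym}{\mathcal PSym}
\newcommand{\bk}{\backslash}
\newcommand{\fo}[1]{\mathsf{#1}}
\newcommand{\id}{\mathrm{id}}

\title{Monomial Bases and Positivity on the Multiplihedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
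Forcey, Lauve, and Sottile showed that the vertices of the multiplihedra span a Hopf module $\msym$ over the Loday--Ronco Hopf algebra, and that M\"obius inversion in the weak order turns its coaction into deconcatenation. We construct a new basis, indexed by colored planar forests, in which their formula still holds and extends to the left coaction and to the whole coproduct of painted trees. In this basis both actions have nonnegative structure constants, which count prunings of forests. We also compute the actions and the product in the original basis. Negative coefficients occur there, and we prove that they occur for every partial order whose M\"obius basis has the same coaction. Our basis exists for trees with any number of levels, and these assemble into a Hopf algebra on the vertices of the $(m,n)$-multiplihedra.

\medskip
\noindent{\sc R\'esum\'e.}
Nous construisons une base du module de Hopf $\msym$ dans laquelle la coaction est la d\'econcat\'enation et l'action est \`a coefficients positifs ou nuls. Nous montrons qu'aucune inversion de M\"obius ne fournit une telle base.
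\end{abstract}

\maketitle

\section*{Introduction}

Many combinatorial Hopf algebras are spanned by the vertices of a sequence of polytopes. The edges of the polytopes order these vertices, and M\"obius inversion in that order gives a \emph{monomial basis} in which the structure is easier to read. This paper concerns the middle term of the sequence
\[
 \ssym\ \stackrel{\beta}{\longrightarrow}\ \msym\ \stackrel{\phi}{\longrightarrow}\ \ysym
\]
built on the permutahedra, multiplihedra, and associahedra. At both ends, the monomial basis has two virtues: the coproduct is deconcatenation, and the product has nonnegative coefficients. We determine to what extent the two can be had together in the middle.

\subsection*{The story so far}
We build on the following work.
\smallskip

$\ssym$ and $\ysym$ -- the Hopf algebras of permutations \cite{MR} and of planar binary trees \cite{LR}. Aguiar and Sottile established both properties of their monomial bases \cite{AS05,AS06}. They also matched the dual of the monomial basis of $\ysym$ with the planar forests in the noncommutative Connes--Kreimer algebra of Foissy and Holtkamp \cite{Foi,Hol}. Their method is axiomatized in \cite{BGLPV}; see also \cite{San}.
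\smallskip

$\msym$ -- the span of the bi-leveled trees, which Forcey, Lauve, and Sottile made into an algebra and a Hopf module over $\ysym$ \cite{FLS09,FLS10}. The main theorem of \cite{FLS09} computes the coaction in the monomial basis:
\begin{equation}\label{eq:FLS}
 \rho(M_z)\ =\ \sum_{z=b\bk s}M_b\otimes M_s .
\end{equation}
This gives a basis of coinvariants, but it does not describe the action or the product.
\smallskip

$\psym$ -- the same space, indexed by painted trees. It carries a coproduct, which the same authors proved to be cofree using a different basis \cite{FLS13}. Trees with several layers of paint appear in the $(m,n)$-multiplihedra of Chapoton and Pilaud \cite{CP}.

\subsection*{What is added here}
Our main result, Theorem~\ref{thm:normal}, gives a basis of $\msym$ in which \eqref{eq:FLS} holds verbatim, the left coaction and the coproduct of painted trees are deconcatenations too, and the left and right actions of $\ysym$ are given by a positive counting rule. It holds for any number of layers of paint.

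This basis is not obtained by M\"obius inversion, and it cannot be. Theorem~\ref{thm:mobius} computes all these structure maps, and the product, in the basis of \cite{FLS09}. The answer has signs. Theorem~\ref{thm:nogo} shows that neither a different partial order nor a unitriangular correction can remove the signs while keeping \eqref{eq:FLS}. Once triangularity is dropped, even the product of $\msym$ can be made positive (Theorem~\ref{thm:star}). We also show that $\msym$ is free as a bimodule (Theorem~\ref{thm:free}); the fundamental theorem of Hopf modules gives freeness on one side at a time.

The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. In Section~\ref{sec:more} we place $\ssym$, $\msym$, and $\ysym$ inside one connected Hopf algebra, where the coaction formula becomes one component of a coproduct formula.

We work over $\mathbb R$. The bases we construct are integral, so the formulas hold over any commutative ring.

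\section{Combinatorial data}

\subsection{Binary trees and planar forests}
Let $\y_n$ be the set of planar binary trees with $n$ nodes, numbered $1,\dots,n$ from left to right. Here and below, omitting the subscript $n$ means taking the union over $n\ge0$. A word $x=x_1\cdots x_n$ with distinct real letters determines a tree $\tau(x)$: the root is the position of the largest letter, and the two subtrees are built recursively.

For $t\in\y_n$, let $I_t(i)=[\ell_t(i),i]$ consist of the node $i$ and its left subtree. If $t=\tau(x)$, this is the longest interval ending at $i$ on which $x_i$ is the largest letter. We use three standard facts about this encoding, which goes back to \cite{HT}.
\begin{itemize}
\item[(T1)] It is a bijection from $\y_n$ to the families of intervals $I(i)\subseteq[n]$ with right endpoint $i$ such that $j\in I(i)$ implies $I(j)\subseteq I(i)$.
\item[(T2)] In the Tamari order, $t\le f$ if and only if $I_f(i)\subseteq I_t(i)$ for all $i$.
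\item[(T3)] A node $j>i$ is in the right subtree of $i$ if and only if $i\notin I_t(h)$ for all $i<h\le j$. In particular, right subtrees grow as one goes up in the Tamari order.
\end{itemize}

The relation $j\in I_t(i)$ is a partial order on $[n]$. Its Hasse diagram is a planar forest, numbered in postorder, and we identify $t$ with this forest. The left child of a node in $t$ is its first child in the forest. Its right child is its next sibling, where the roots count as siblings. Unless we say otherwise, ``child'', ``subtree'', and ``descendant'' refer to the binary tree.

Grafting $s$ onto the rightmost leaf of $t$ gives a tree $t\bk s$, which is the concatenation of the two forests. For $S\subseteq[n]$, let $t|_S$ be the induced forest on $S$, renumbered. If $S$ is an interval, then $\tau(x)|_S=\tau(x|_S)$.

\subsection{Painted trees and normal forests}

\begin{defi}
An \emph{$m$-colored forest} is a pair $X=(f,\kappa)$, where $f\in\y_n$ and $\kappa\colon[n]\to\{0,\dots,m\}$ satisfies $\kappa_j\le\kappa_i$ for $j\in I_f(i)$. We single out two kinds.
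\begin{itemize}
\item $X$ is an \emph{$m$-painted tree} if $\kappa$ weakly increases toward the root of the binary tree $f$. Equivalently, the colors of siblings in the forest weakly decrease from left to right.
\item $X$ is \emph{normal} if $\kappa_{\ell_f(i)}=\kappa_i$ for all $i$. Equivalently, every first child in the forest has the color of its parent.
\end{itemize}
Write $\PP^m_n$ and $\NN^m_n$ for these two sets. Order all $m$-colored forests on $n$ nodes by
\[
 (t,\lambda)\le(f,\kappa)\quad\Longleftrightarrow\quad t\le f\ \text{ and }\ \lambda_i\ge\kappa_i\text{ for all }i .
\]
\end{defi}

Concatenation and restriction extend to colored forests. We regard $s\in\y$ as a colored forest with all colors $0$. If $b$ is painted, then so is $b\bk s$, but the concatenation of two painted trees need not be painted. In contrast, $X\bk Y$ is normal if and only if both $X$ and $Y$ are.

A word $x$ with distinct letters in $[0,m+1)$ \emph{represents} the painted tree $b=(\tau(x),\lfloor x\rfloor)$, and every $m$-painted tree has a representative. By (T2),
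\begin{equation}\label{eq:ineq}
 b\le(f,\kappa)\quad\Longleftrightarrow\quad x_i\ge\kappa_i\ \text{ and }\ x_i\ge x_j\quad\text{for all $i$ and all $j\in I_f(i)$.}
\end{equation}

\subsection{Bi-leveled trees}
A \emph{bi-leveled tree} is a nonempty binary tree with a set of circled nodes that is closed under taking parents and has the leftmost node as a minimal element. These index the vertices of the multiplihedra. The map $\beta$ sends a permutation $\sigma$ to $\tau(\sigma)$ with the nodes $\{i:\sigma_i\ge\sigma_1\}$ circled, and $\phi$ forgets the circles. In the \emph{weak order} of \cite{FLS09}, $b\le c$ when $\phi(b)\le\phi(c)$ and every node circled in $c$ is circled in $b$.

Number the nodes of a bi-leveled tree $b$ by $0,\dots,n$. Delete node $0$, and give color $1$ to the circled nodes and color $0$ to the others. This is a bijection $b\mapsto(t,\lambda)$ onto $\PP^1_n$ (see \cite{For}), which we treat as an identification. It carries the weak order to the order defined above, because $I_{\phi(b)}(i)$ equals $I_t(i)\cup\{0\}$ when $\lambda_i=\ell_t(i)=1$, and equals $I_t(i)$ otherwise.

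For a nonempty tree $s$, let $\gamma(s)$ be the bi-leveled tree obtained by circling the left branch of $s$. The trees $\gamma(s)$ are exactly the $1$-colored forests in which every node $i$ of color $1$ has $\ell(i)=1$.

\begin{exam}\label{ex:six}
Write $\fo u$ and $\fo p$ for nodes of colors $0$ and $1$, and $\fo x$ for a node of an uncolored forest. We list the children of a node in the forest in brackets after it. The empty $1$-painted tree is $e=\beta(1)$, and $\fo p=\beta(12)$, $\fo u=\beta(21)$. The elements of $\PP^1_2$ are
\[
\begin{array}{c|cccccc}
 \sigma&123&132&213&231&312&321\\ \hline
 \beta(\sigma)&\fo{p[p]}&\fo{pp}&\fo{p[u]}&\fo{pu}&\fo{u[u]}&\fo{uu}
\end{array}
\]
There is one more $1$-colored forest on two nodes, $\fo{up}$. All seven are normal except $\fo{p[u]}$.
\end{exam}

\section{The Hopf bimodule $\msym$}\label{sec:results}

\subsection{Structure maps}
Let $\psym^m$ have the fundamental basis $\{F_b: b\in\PP^m\}$. Then $\psym^0=\ysym$ and $\psym^1=\msym$; as in \cite{FLS09}, there is no bi-leveled tree without nodes.

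Let $b\in\PP^m_p$ and $c\in\PP^{m'}_q$. Represent them by words $x$ and $y$ such that all letters of $x$ are smaller than all letters of $y+m$. For a $p$-subset $S\subseteq[p+q]$, write $x$ in the positions $S$ and $y+m$ in the other positions. This shuffle represents a tree $b*_Sc\in\PP^{m+m'}_{p+q}$. It is obtained by splitting $b$ and grafting the pieces onto $c$, so it does not depend on $x$ and $y$. Define
\[
 F_b\cdot F_c=\sum_S F_{b*_Sc},\qquad
 \Delta(F_b)=\sum_{k=0}^p F_{b|_{[1,k]}}\otimes F_{b|_{[k+1,p]}},
\]
and let $\pi\colon\psym^m\to\ysym$ forget the colors.

Shuffling is associative. Cutting a shuffle in two amounts to cutting both words and shuffling the pieces. Hence $\bigoplus_m\psym^m$ is a bialgebra, and $\pi$ is a bialgebra retraction onto the Loday--Ronco Hopf algebra $\ysym$. Each $\psym^m$ is therefore a Hopf bimodule over $\ysym$, with coactions
\[
 \rho=(\id\otimes\pi)\Delta\qquad\text{and}\qquad\rho'=(\pi\otimes\id)\Delta .
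\]
For $m=1$, the right action and $\rho$ are those of \cite{FLS09}, and $\Delta$ is the coproduct of \cite{FLS13}. We write $\star$ for the product on $\msym$ from \cite{FLS09}, for which $\beta$ is multiplicative. Sorting its terms by the factor that supplies the leftmost node gives
\begin{equation}\label{eq:star}
 v\star w\ =\ v\cdot\phi(w)+\phi(v)\cdot w\qquad(v,w\in\msym).
\end{equation}

The \emph{monomial basis} of $\psym^m$ is $M_b=\sum_{c\ge b}\mu(b,c)F_c$, where $\mu$ is the M\"obius function of $\PP^m_n$. For $s\in\y$, the symbol $M_s$ always denotes an element of $\ysym$.

\subsection{Main results}
Let $Z=(f,\kappa)$ be an $(m+m')$-colored forest. An \emph{$m$-pruning} of $Z$ is a set $S$ of nodes such that $I_f(i)\subseteq S$ and $\kappa_i\le m$ for all $i\in S$. Let $Z_S$ be the $m$-colored forest $Z|_S$. Let $Z^S$ be the $m'$-colored forest on the remaining nodes, with colors $\max(\kappa_i-m,0)$.

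\begin{theo}\label{thm:normal}
For each $m\ge0$ there is a unique basis $\{B_X:X\in\NN^m\}$ of $\psym^m$ such that
\[
 F_b=\sum_{X\in\NN^m,\ X\ge b}B_X\qquad\text{for all }b\in\PP^m .
\]
It spans the same lattice as the fundamental basis, and it has the following properties.
\begin{enumerate}
\item[(i)] $\displaystyle\Delta(B_Z)=\sum_{Z=X\bk Y}B_X\otimes B_Y$.
\item[(ii)] $\displaystyle\rho(B_Z)=\sum_{Z=X\bk s}B_X\otimes M_s$ and $\displaystyle\rho'(B_Z)=\sum_{Z=s\bk X}M_s\otimes B_X$, where $s\in\y$.
\item[(iii)] For $X\in\NN^m$ and $Y\in\NN^{m'}$, the coefficient of $B_Z$ in $B_X\cdot B_Y$ is the number of $m$-prunings $S$ of $Z$ with $Z_S=X$ and $Z^S=Y$.
\end{enumerate}
\end{theo}

For $m=0$ we have $B_s=M_s$, and the theorem reduces to results of \cite{AS06}. The cases $(m,m')=(1,0)$ and $(0,1)$ of (iii) give the two actions of $\ysym$ on $\msym$. Lemma~\ref{lem:hat} provides a bijection $b\mapsto\hat b$ from $\PP^m$ to $\NN^m$ with $\widehat{b\bk s}=\hat b\bk s$. If the basis is indexed through this bijection, the first formula in (ii) is exactly \eqref{eq:FLS}.

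\begin{exam}
We have $B_{\fo p}=M_{\fo p}$ and $B_{\fo u}=M_{\fo u}$. On two nodes,
\[
 B_{\fo{p[p]}}=M_{\fo{p[p]}}+M_{\fo{p[u]}},\qquad
 B_{\fo{pp}}=M_{\fo{pp}}-M_{\fo{p[u]}},\qquad
 B_{\fo{up}}=M_{\fo{p[u]}},
\]
and $B_X=M_X$ for the other three forests. An instance of (iii) is
\[
 B_{\fo p}\cdot M_{\fo x}=B_{\fo{p[p]}}+2B_{\fo{pp}}+B_{\fo{pu}}+B_{\fo{up}} .
\]
\end{exam}

In (i) and (ii), no tensor occurs for two different $Z$. This gives the following.

\begin{coro}
The coinvariants of $\rho$ (respectively, $\rho'$) have as a basis the $B_X$ for which the forest $X$ is empty or its last (respectively, first) root has positive color. The primitive elements of $\psym^m$ have as a basis the $B_X$ for which $X$ has one root.
\end{coro}

The isomorphism $\msym^{\mathrm{co}}\otimes\ysym\to\msym$ in the fundamental theorem of Hopf modules is $B_X\otimes M_s\mapsto B_X\cdot M_s$. Thus Theorem~\ref{thm:normal}(iii) gives its matrix.

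We turn to the monomial basis. Fix a painted tree $b=(t,\lambda)$. Write $T(j)$ for the set of nodes in the subtree of $t$ with root $j$, and $j^-$ for the left child of $j$. Call $j$ \emph{rotatable} if $j^-$ exists and $\lambda_{j^-}=\lambda_j$. Call $i$ \emph{lowerable} if $\lambda_i>0$ and no child of $i$ has color $\lambda_i$. The \emph{chain} of a lowerable node $i$ is the longest sequence $i=i_0,i_1,i_2,\dots$ in which each $i_a$ with $a\ge1$ is rotatable and has left child $i_{a-1}$. A lowerable node is not rotatable, so distinct chains are disjoint.

\begin{defi}
Let $X=(f,\kappa)$ be a colored forest with $b\le X$. A rotatable node $j$ is \emph{free} if $j^-\notin I_f(j)$. For a lowerable node $i$, let $k(i)$ be the least $k$, if there is one, such that $T(i_k)$ contains a node $j$ with $\kappa_j=\lambda_i$. We say that $b$ is \emph{tight} in $X$ if every $k(i)$ exists and the free nodes are exactly the $i_a$ with $i$ lowerable and $1\le a\le k(i)$. In that case put $\varepsilon(b,X)=(-1)^{\#\{\text{free nodes}\}}$. If $b$ is not tight in $X$, or if $b\not\le X$, put $\varepsilon(b,X)=0$.
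\end{defi}

\begin{theo}\label{thm:mobius}
For $b\in\PP^m$ and $c\in\PP^{m'}$, the coefficient of $M_z$ in $M_b\cdot M_c$ is $\sum_S\varepsilon(b,z_S)$, summed over the $m$-prunings $S$ of $z$ with $z^S=c$. In each $\psym^m$, formula \eqref{eq:FLS} holds, and
\[
 \Delta(M_z)=\sum_{b,c\in\PP^m}\varepsilon(z,b\bk c)\,M_b\otimes M_c,\qquad
 \rho'(M_z)=\sum_{s\in\y,\ b\in\PP^m}\varepsilon(z,s\bk b)\,M_s\otimes M_b .
\]
\end{theo}

The element $\phi(M_b)$ equals $M_s$ if $b=\gamma(s)$ and is zero if $b$ is not of this form. This follows from \cite{AS06,FLS10}, or from Lemma~\ref{lem:E}(d) below. So the theorem and \eqref{eq:star} also give every product $M_b\star M_c$.

\begin{exam}
In $b=\fo{p[p]}$, node $1$ is lowerable and its chain is $1,2$. For $X=\fo{up}$, node $2$ is free and $k(1)=1$, so $\varepsilon(b,X)=-1$. The tree $z=\fo{p[u]p}=\beta(2143)$ has two $1$-prunings of size two, with $z_S=\fo{p[u]}$ and $z_S=\fo{up}$. As $\varepsilon(b,\fo{p[u]})=0$, the coefficient of $M_z$ in $M_b\cdot M_{\fo x}$ is $-1$.
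\end{exam}

One might hope that such signs come from a poor choice of order. Say that a homogeneous basis $\{G_b:b\in\PP^1\}$ of $\msym$ \emph{deconcatenates} if
\[
 \rho(G_z)=\sum_{z=b\bk s}G_b\otimes M_s\qquad\text{for all }z\in\PP^1 .
\]
Call a family $\preceq$ of partial orders on the sets $\PP^1_n$ \emph{compatible} if the basis obtained from $\{F_b\}$ by M\"obius inversion in $\preceq$ deconcatenates. The weak order is compatible, by \eqref{eq:FLS}.

\begin{theo}\label{thm:nogo}
Let $\preceq$ be compatible, and let $\{G_b\}$ be a basis that deconcatenates and satisfies $G_b\in F_b+\operatorname{span}\{F_y:y\succ b\}$. Then some $G_b\cdot M_s$ and some $G_b\star G_c$ have a negative coefficient in this basis. Both occur among bi-leveled trees with at most five nodes.

In particular, no partial order on bi-leveled trees has a M\"obius basis that satisfies \eqref{eq:FLS} and has a nonnegative action or a nonnegative product.
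\end{theo}

Theorem~\ref{thm:normal} shows that the triangularity hypothesis is needed for the action. It is needed for the product as well.

\begin{theo}\label{thm:star}
There is an integral basis $\{G_b\}$ of $\msym$ that deconcatenates, satisfies $\phi(G_b)=\phi(M_b)$, and in which all of $G_b\cdot M_s$, $M_s\cdot G_b$, and $G_b\star G_c$ have nonnegative integer coefficients.
\end{theo}

This last basis is defined by a recursion, and we do not have a counting rule for its structure constants.

Finally, for $b$ with $p$ nodes put $b/c=b*_{[1,p]}c$. This associative operation grafts $b$ onto the leftmost leaf of $c$, and its unit is the empty $0$-painted tree. A painted tree other than the unit is \emph{irreducible} if it is not a product of two nonunits.

\begin{theo}\label{thm:free}
The algebra $\bigoplus_m\psym^m$ is freely generated by the $F_b$ with $b$ irreducible. Hence $\msym$ is the free $\ysym$-bimodule on the $F_b$ with $b\in\PP^1$ irreducible.
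\end{theo}

In \cite{FLS09}, formula \eqref{eq:FLS} explains why the Hilbert series of $\msym$ divided by that of $\ysym$ has nonnegative coefficients. By Theorem~\ref{thm:free}, this survives a second division:
\[
 \frac{\mathrm{Hilb}_q(\msym)}{\mathrm{Hilb}_q(\ysym)^2}=q+q^3+5q^4+23q^5+\cdots .
\]
A third division produces the term $-q^2$.

\section{Proofs of the main results}\label{sec:proofs}

Each colored forest defines a linear functional, and the structure maps are transparent on these functionals. There are too many of them to form a basis. The painted trees select one basis, and the normal forests select another. For $m=0$ there is no choice, and one obtains a multiplicative basis familiar from \cite{AS06,HNT}.

\subsection{Functionals from forests}
For an $m$-colored forest $X$, define $E_X$ on $\psym^m$ by $E_X(F_b)=1$ if $b\le X$, and $E_X(F_b)=0$ otherwise. By M\"obius inversion, $\{E_z:z\in\PP^m\}$ is dual to the monomial basis.

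\begin{lemm}\label{lem:E}
Let $X,Y$ be $m$-colored forests, let $Z$ be $(m+m')$-colored, and let $s\in\y$.
\begin{enumerate}
\item[(a)] $(E_X\otimes E_Y)\circ\Delta=E_{X\bk Y}$.
\item[(b)] $E_s\circ\pi=E_s$, where on the right $s$ is $m$-colored with all colors $0$.
\item[(c)] For $v\in\psym^m$ and $w\in\psym^{m'}$, we have $E_Z(v\cdot w)=\sum_S E_{Z_S}(v)E_{Z^S}(w)$, summed over the $m$-prunings of $Z$.
\item[(d)] If $s$ is nonempty, then $E_s\circ\phi=E_{\gamma(s)}$ on $\msym$.
\end{enumerate}
\end{lemm}

\begin{proof}
The inequalities \eqref{eq:ineq} for $X\bk Y$ are those for $X$ on a prefix of the word, together with those for $Y$ on the rest. This proves (a). Part (b) is the definition of the order.

For (c), write $Z=(f,\kappa)$ and apply \eqref{eq:ineq} to the shuffle representing $b*_Sc$. The letters in positions $S$ are smaller than $m+1$ and smaller than all other letters. So $b*_Sc\le Z$ forces $S$ to be an $m$-pruning. If it is one, the inequalities between a position in $S$ and a position outside $S$ hold automatically. The remaining ones say that $b\le Z_S$ and $c\le Z^S$.

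For (d), suppose that $\phi(b)\le s$. By (T2), the left branch of $s$ is contained in that of $\phi(b)$, which is circled in $b$. Hence $b\le\gamma(s)$. The converse is clear.
\end{proof}

\subsection{The normal basis}

\begin{lemm}\label{lem:hat}
There is a bijection $b=(t,\kappa)\mapsto\hat b=(\hat t,\kappa)$ from $\PP^m_n$ to $\NN^m_n$ for which the matrix $\bigl(E_{\hat c}(F_b)\bigr)_{b,c}$ is unitriangular in a suitable order. It satisfies $\widehat{b\bk s}=\hat b\bk s$ for $s\in\y$.
\end{lemm}

\begin{proof}
Fix $\kappa$, and consider intervals $[l,i]$ on which all colors are at most $\kappa_i$. Call such an interval \emph{trimmed} if $\kappa_l=\kappa_i$, and \emph{saturated} if $l=1$ or $\kappa_{l-1}\ge\kappa_i$. By definition, $(f,\kappa)$ is normal exactly when every $I_f(i)$ is trimmed. Also, $(t,\kappa)$ is painted exactly when every $I_t(i)$ is saturated. Indeed, the node $\ell_t(i)-1$, if it exists, is an ancestor of $i$, and it is the parent when $i$ is a right child.

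To \emph{trim} $[l,i]$, move $l$ rightward to the first node of color $\kappa_i$. To \emph{saturate} it, extend it leftward over nodes of color less than $\kappa_i$ as far as possible. These are inverse bijections between the saturated and the trimmed intervals ending at $i$.

We check that they preserve (T1). Let $(I(i))$ satisfy (T1), and let $(J(i))$ be obtained by trimming every interval or by saturating every interval. Suppose that $j\in J(i)$. If $\kappa_j=\kappa_i$, then $j\in I(i)$, so $I(j)\subseteq I(i)$. The two left endpoints are moved by the same order-preserving rule, so $J(j)\subseteq J(i)$. If $\kappa_j<\kappa_i$, then $J(j)$ contains no node of color at least $\kappa_i$. Unless $J(i)$ begins at $1$, there is such a node at its left end or immediately before it. So again $J(j)\subseteq J(i)$. Trimming thus defines the bijection, and it clearly commutes with appending a forest of color $0$.

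Let $b=(t,\lambda)$ and $c=(r,\kappa)$ be painted. If $b\le\hat c$, then $\lambda\ge\kappa$. If $\lambda=\kappa$, then $t\le\hat r$ is equivalent to $t\le r$, because $I_t(i)$ is saturated and $I_r(i)$ is the smallest saturated interval ending at $i$ that contains $I_{\hat r}(i)$. So the matrix is unitriangular when painted trees are listed by decreasing sum of colors, with ties broken compatibly with the Tamari order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Lemma~\ref{lem:hat}, the $E_X$ with $X$ normal form an integral basis of the graded dual of $\psym^m$. The defining equations say that $\{B_X\}$ is its dual basis. A concatenation of normal forests is normal, so (i) and (ii) follow from Lemma~\ref{lem:E}(a,b).

By Lemma~\ref{lem:E}(c), part (iii) follows once we show that $Z_S$ and $Z^S$ are normal whenever $Z=(f,\kappa)$ is. If $i\in S$, then all of $I_f(i)$ lies in $S$, so $Z_S$ is normal. Let $i\notin S$. If $\kappa_i>m$, then the node $\ell_f(i)$ also has color $\kappa_i>m$, so it survives in $Z^S$ with the same color as $i$. If $\kappa_i\le m$, then every surviving node of $I_f(i)$ has color $0$ in $Z^S$. Thus $Z^S$ is normal.
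\end{proof}

\subsection{The monomial basis}
The alternating sum in the next proof is modeled on Rota's crosscut theorem \cite{Rota}, though we do not need that theorem.

\begin{prop}\label{prop:eps}
For every $m$-painted tree $b$ and $m$-colored forest $X$, we have $E_X(M_b)=\varepsilon(b,X)$.
\end{prop}

\begin{proof}
Write $b=(t,\lambda)$ and $X=(f,\kappa)$. Let $R$ be a set of rotatable nodes and $L$ a set of lowerable nodes.

\emph{Step 1: a painted tree $b_{R,L}\ge b$.}
Replace $I_t(j)$ by $[j^-+1,j]$ for each $j\in R$. The new interval consists of $j$ and the right subtree of $j^-$, so (T1) still holds and we obtain a tree $t_R\ge t$. For any node $h$, take the longest sequence $h=h_0,\dots,h_k$ with $h_a\in R$ and $h_a^-=h_{a-1}$ for $a\ge1$, and put $h^R=h_k$. We claim that
\begin{equation}\label{eq:right}
 \text{the right subtree of $h$ in $t_R$ is }\{j\in T(h^R):j>h\}.
\end{equation}
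The nodes $j>h$ of $T(h^R)$ with $h\in I_t(j)$ are $h_1,\dots,h_k$, and their intervals in $t_R$ no longer contain $h$. Now let $j=1+\max T(h^R)$, if this is a node. Then $h\in I_t(j)$. Either $j^-=h^R$, so that $j\notin R$, or else $T(h^R)$ lies in the right subtree of $j^-$. In both cases $h\in I_{t_R}(j)$. By (T3), this proves \eqref{eq:right}.

All descendants of $h$ in $t_R$ thus lie in $T(h^R)$, and $\lambda_{h^R}=\lambda_h$. So $(t_R,\lambda)$ is painted. For lowerable $i$, put
\[
 D_i=\{j\in T(i^R):\lambda_j=\lambda_i\}.
\]
The nodes of $T(i^R)$ to the left of $i$ form the left subtree of $i$ in $t$, and their colors are less than $\lambda_i$. By \eqref{eq:right}, $D_i$ therefore consists of $i$ and all its descendants in $t_R$ of the same color, and these all lie in its right subtree. Decreasing the colors on $\bigcup_{i\in L}D_i$ by one gives a painted tree $b_{R,L}\ge b$ with underlying tree $t_R$. Put
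\[
 \widetilde M_b=\sum_{R,L}(-1)^{|R|+|L|}F_{b_{R,L}} .
\]

\emph{Step 2: $E_X(\widetilde M_b)=\varepsilon(b,X)$.}
Both sides vanish unless $b\le X$, so assume $b\le X$. Then $t_R\le f$ exactly when all nodes of $R$ are free. For $j\in T(i^R)$ we have $\kappa_j\le\lambda_j\le\lambda_i$. So lowering $D_i$ takes some color below $\kappa$ exactly when $T(i^R)$ contains a node $j$ with $\kappa_j=\lambda_i$. This means that $k(i)$ exists and $i_1,\dots,i_{k(i)}\in R$.

Let $V$ be the set of all free nodes and all lowerable nodes. Put $N_i=\{i_0,\dots,i_{k(i)}\}$ whenever $k(i)$ exists; these sets are pairwise disjoint. We have shown that $E_X(\widetilde M_b)=\sum(-1)^{|W|}$, summed over the subsets $W=R\cup L$ of $V$ that contain no $N_i$. If some element of $V$ belongs to none of the sets $N_i$ that lie in $V$, then toggling it shows that the sum is zero. Otherwise $V$ is the union of the sets $N_i$ that lie in $V$, which is precisely the condition that $b$ is tight in $X$. The sum is then
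\[
 \prod_i\ \sum_{W\subsetneq N_i}(-1)^{|W|}=\prod_i(-1)^{k(i)}=\varepsilon(b,X).
\]

\emph{Step 3: $\widetilde M_b=M_b$.}
Clearly $\varepsilon(b,b)=1$. It remains to show that if $X$ is painted and $b$ is tight in $X$, then $X=b$.

Let $R$ be the set of free nodes, so that $t_R\le f$, and let $i$ be lowerable. By tightness, some $j\in D_i$ has $\kappa_j=\lambda_i$. Either $j=i$, or $j$ is in the right subtree of $i$ in $t_R$, and hence in $f$. Since $X$ is painted, $\kappa_i\ge\kappa_j$. Thus $\kappa_i=\lambda_i$ and $k(i)=0$. It follows that no node is free.

We now prove that $\kappa_j=\lambda_j$ and $I_f(j)=I_t(j)$, assuming both for the children of $j$ in $t$. The first equality is known if $\lambda_j=0$ or $j$ is lowerable. Otherwise $j$ has a child $h$ in $t$ with $\lambda_h=\lambda_j$. This child is a descendant of $j$ in $f$: by (T3) if it is the right child, and because $j$ is not free if it is the left child. So $\lambda_j\ge\kappa_j\ge\kappa_h=\lambda_j$.

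The second equality is clear if $j$ has no left child. Otherwise, suppose that $j^-\notin I_f(j)$. By (T3), $j$ is then in the right subtree of $j^-$ in $f$, so $\lambda_j=\kappa_j\le\kappa_{j^-}=\lambda_{j^-}$. This makes $j$ rotatable and free, which is impossible. Hence $I_f(j)$ contains $I_f(j^-)=I_t(j^-)$, and so it contains $\ell_t(j)$. Therefore $I_f(j)=I_t(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mobius}]
If $z$ is painted, then so is $z^S$, since its lists of siblings are sublists of those of $z$. So $E_{z^S}(M_c)$ is $1$ if $z^S=c$ and $0$ otherwise. The product rule now follows from Lemma~\ref{lem:E}(c) and Proposition~\ref{prop:eps}. The formulas for $\Delta$ and $\rho'$ follow in the same way from Lemma~\ref{lem:E}(a,b). So does \eqref{eq:FLS}, because $b\bk s$ is painted.
\end{proof}

\subsection{The obstruction to positivity}
Let $\{g_b\}$ be dual to a homogeneous basis $\{G_b\}$ of $\msym$. This basis deconcatenates if and only if
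\begin{equation}\label{eq:dual}
 g_{b\bk s}=(g_b\otimes E_s)\circ\rho\qquad\text{for all }b\in\PP^1,\ s\in\y .
\end{equation}
For the M\"obius basis of $\preceq$, the value $g_z(F_y)$ is $1$ if $y\preceq z$ and $0$ otherwise. So $\preceq$ is compatible if and only if, for all $y\in\PP^1_n$, $b\in\PP^1_k$, and $s\in\y_{n-k}$,
\begin{equation}\label{eq:compat}
 y\preceq b\bk s\quad\Longleftrightarrow\quad y|_{[1,k]}\preceq b\ \text{ and }\ \pi\bigl(y|_{[k+1,n]}\bigr)\le s .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Triangularity says that $g_z(F_z)=1$, and that $g_z(F_y)=0$ unless $y\preceq z$. We use the notation of Example~\ref{ex:six}.

\emph{At most one node.}
We have $G_e=F_e$. As $\fo u=e\bk\fo x$, we get $\fo p\prec\fo u$ and $g_{\fo u}=E_{\fo u}$. Triangularity then gives $g_{\fo p}=E_{\fo p}$. So $G_{\fo p}=F_{\fo p}-F_{\fo u}$ and $G_{\fo u}=F_{\fo u}$. The map $\phi$ sends $G_e$, $G_{\fo p}$, $G_{\fo u}$ to $M_{\fo x}$, $M_{\fo{x[x]}}$, $M_{\fo{xx}}$, and $M_{\fo{xx}}=F_{\fo{xx}}$.

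\emph{Two nodes.}
By \eqref{eq:dual}, $g_z=E_z$ for $z=\fo{pu},\fo{u[u]},\fo{uu}$. By \eqref{eq:compat}, the trees strictly below $\fo{pu}$ are $\fo{p[p]}$ and $\fo{pp}$, and those strictly below $\fo{u[u]}$ are $\fo{p[p]}$ and $\fo{p[u]}$. So $\fo{p[p]}$ is minimal, and no other tree can lie strictly below $\fo{pp}$ or $\fo{p[u]}$. Hence, for some real numbers $a$ and $a'$,
\[
 g_{\fo{p[p]}}=E_{\fo{p[p]}},\qquad
 g_{\fo{pp}}=E_{\fo{pp}}+aE_{\fo{p[p]}},\qquad
 g_{\fo{p[u]}}=E_{\fo{p[u]}}+a'E_{\fo{p[p]}} .
\]
Dually, $G_{\fo{pp}}=M_{\fo{pp}}$ and
\begin{equation}\label{eq:v}
\begin{aligned}
 v:=G_{\fo{p[p]}}+aG_{\fo{pp}}&=M_{\fo{p[p]}}-a'M_{\fo{p[u]}}\\
 &=F_{\fo{p[p]}}-F_{\fo{pp}}-(1+a')F_{\fo{p[u]}}+a'F_{\fo{u[u]}}+F_{\fo{uu}} .
\end{aligned}
\end{equation}
We compute
\[
 G_e\cdot M_{\fo{x[x]}}=F_{\fo{p[p]}}-F_{\fo{pp}},\qquad
 G_{\fo p}\cdot M_{\fo x}=F_{\fo{p[p]}}+F_{\fo{pp}}-F_{\fo{p[u]}}-F_{\fo{pu}} .
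\]
The coefficient of $G_{\fo{pp}}$ in the first is $a$, and that of $G_{\fo{p[u]}}$ in the second is $a'$. These are also the corresponding coefficients in $G_e\star G_{\fo p}$ and $G_{\fo p}\star G_e$. Indeed, the additional terms in \eqref{eq:star} have a node of color $0$ in the first case, and only such nodes in the second. We may therefore assume that $a,a'\ge0$.

\emph{Four nodes.}
Let $z=\fo{p[u]p[p]}$ and $y\preceq z$. By \eqref{eq:compat}, $z\preceq\fo{p[u]}\bk\fo{x[x]}$, so the same holds for $y$. Applying \eqref{eq:compat} to $y$ shows that a word $w$ representing it satisfies
\begin{equation}\label{eq:w}
 w_1<w_2,\qquad w_3<w_4,\qquad w_2\ge1 .
\end{equation}
In the word representing $b*_S\fo{xx}$, the two largest letters appear in decreasing order. Together with \eqref{eq:w}, this forces $S=\{1,3\}$. For this $S$, the tree $b*_S\fo{xx}$ is $\fo{p[p]p[p]}$ for $b=\fo{p[p]}$ and for $b=\fo{pp}$. It is $z$ for $b=\fo{p[u]}$, and it is $z'=\fo{p[u]p[u]}$ for $b=\fo{u[u]}$ and for $b=\fo{uu}$.

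We claim that $z'\not\preceq z$. By \eqref{eq:compat}, $z\preceq\fo{p[u]p}\bk\fo x$. So $z'\preceq z$ would imply that $z'|_{[1,3]}=\fo{p[u]u}\preceq\fo{p[u]p}$. But \eqref{eq:compat} also gives $\fo{p[u]p}\preceq\fo{p[u]}\bk\fo x=\fo{p[u]u}$, contradicting antisymmetry.

In $g_z(v\cdot M_{\fo{xx}})$, the contributions of the first two terms in the last line of \eqref{eq:v} therefore cancel, and those of the last two vanish. We are left with
\[
 g_z(v\cdot M_{\fo{xx}})=-(1+a')<0 .
\]
The value of $g_z(v\star G_{\fo u})$ is the same, since all terms of $\phi(v)\cdot F_{\fo u}$ have only the color $0$ and so violate \eqref{eq:w}. As $v$ is a nonnegative combination of basis elements, the theorem follows.
\end{proof}

\subsection{A basis with positive product}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Write $gE_s$ for $(g\otimes E_s)\circ\rho$. By Lemma~\ref{lem:E}, $E_bE_s=E_{b\bk s}$ and $(gE_r)E_s=gE_{r\bk s}$. Let $\TT\subseteq\PP^1$ consist of $e$ and the painted trees whose forest has last root of color $1$. Each element of $\PP^1$ is uniquely $b\bk s$ with $b\in\TT$ and $s\in\y$.

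We construct the dual basis $\{g_z\}$ by induction on the number $n$ of nodes, starting with $g_e=E_e$. Call a functional of degree $n$ \emph{positive} if it is nonnegative on all $G_c\cdot M_r$ and $M_r\cdot G_c$ of degree $n$ with $r$ nonempty. This involves only basis elements of degree less than $n$. Assume that in these lower degrees the $g_z$ form an integral basis, are positive, satisfy \eqref{eq:dual}, and satisfy $g_{\gamma(s)}=E_{\gamma(s)}$.

For $b\in\TT$ and nonempty $s$, put $g_{b\bk s}=g_bE_s$. Then \eqref{eq:dual} holds in degree $n$ for all $b$. The Hopf module axiom gives
\[
 g_{b\bk s}(G_c\cdot M_r)=\sum_{c=c'\bk q}\ \sum_{r=r'\bk r''}g_b(G_{c'}\cdot M_{r'})\,E_s(M_q\cdot M_{r''}) .
\]
Every term is nonnegative, by induction and by Theorem~\ref{thm:normal}(iii) for $\ysym$. If $(b,s)=(c,r)$, the term with $q$ and $r'$ empty equals $1$. The same holds for $M_r\cdot G_c$, with the factors in each product reversed. So these functionals are positive, and
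\[
 \Omega=\sum_{z\in\PP^1_n\smallsetminus\TT}g_z
\]
is at least $1$ on each of the finitely many products to be tested. For $z\in\TT$ with $n$ nodes, put $g_z=E_z+K_z\Omega$, where $K_z$ is the least nonnegative integer that makes $g_z$ positive.

The $g_z$ with $z\notin\TT$ span the same lattice as the $E_z$ with $z\notin\TT$, namely the one generated by all $gE_s$ of degree $n$ with $g$ integral and $s$ nonempty. Hence the $g_z$ form an integral basis in degree $n$.

Let $z=\gamma(s)$. Every restriction of $z$ is again in the image of $\gamma$, since the condition that nodes of color $1$ have $\ell(i)=1$ passes to induced forests. If $z\notin\TT$, then $g_z=E_z$ by induction. If $z\in\TT$, then Lemma~\ref{lem:E}(c) and induction show that $E_z$ is already positive, so $K_z=0$ and again $g_z=E_z$. This completes the induction.

By Lemma~\ref{lem:E}(d), $g_{\gamma(s)}=E_s\circ\phi$. So $\phi(G_b)=\phi(M_b)$, which is some $M_s$ or zero. Positivity of $\star$ now follows from \eqref{eq:star}.
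\end{proof}

\subsection{Freeness}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $z=(t,\lambda)\in\PP^m_n$. Call $(a,k)$ a \emph{break} of $z$ if $z=b/c$ with $b\in\PP^a_k$. This happens exactly when $\lambda\le a$ on $[1,k]$, $\lambda\ge a$ on $[k+1,n]$, and either $k=n$ or $\ell_t(k+1)=1$. The break determines $b$ and $c$. Any two breaks are comparable coordinatewise: if $a<a'$ and $k>k'$, then $a'\le\lambda_k\le a$, which is absurd. The breaks below $(a,k)$ are those of $b$, and the breaks above it are translates of those of $c$. Hence $z$ has a unique factorization into irreducibles.

Let $d_i(z)$ be the number of nodes $j$ with $i\in I_t(j)$. This is the depth of $i$ in the forest, so the $d_i(z)$ determine $t$. If $x$ represents $z$, then $d_i(z)$ is the number of left-to-right maxima of $x_i\cdots x_n$. Order $\PP^m_n$ lexicographically by the \emph{key} $(\lambda_1,-d_1,\lambda_2,-d_2,\dots)$.

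We claim that $b/c$ is the least term of $F_b\cdot F_c$ and occurs once. Let $b\in\PP^m_p$. There is nothing to prove if $c$ has no nodes. Otherwise, a node $i\le p$ of $b/c$ has depth $d_i(b)+d_1(c)$ and color at most $m$. In any other shuffle, the first node of $c$ is in a position $k+1\le p$. The nodes $i\le k$ then have the same colors as in $b/c$ and depth at most $d_i(b)+d_1(c)$. Node $k+1$ has color at least $m$ and depth $d_1(c)<d_{k+1}(b)+d_1(c)$. So the key is larger, proving the claim.

For fixed $c$, the map $b\mapsto b/c$ is strictly increasing. By induction, the least term of $F_{b_1}\cdots F_{b_r}$ is $F_{b_1/\cdots/b_r}$, with coefficient $1$. The products of irreducibles therefore form a basis. Those that lie in $\psym^1$ have one factor from $\PP^1$ and all others from $\PP^0=\y$, which gives the second assertion.
\end{proof}

\section{More multiplihedra and their Hopf algebra}\label{sec:more}

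The map $\beta$ does not make $\msym$ a Hopf algebra \cite{FLS09}. We close by showing that $\msym$ is nevertheless a homogeneous component of one.

An $m$-painted tree has $m$ cuts, the $j$th separating the colors below $j$ from the rest. If we label the cuts by a permutation, we obtain the binary $m$-painted $n$-trees of Chapoton and Pilaud. Thus $\s_m\times\PP^m_n$ indexes the vertices of their $(m,n)$-multiplihedron \cite{CP}. Put
\[
 \HH=\bigoplus_{m\ge0}\ssym_m\otimes\psym^m .
\]

For $A\subseteq[m]$, let $\pi_A\colon\psym^m\to\psym^{|A|}$ keep only the cuts in $A$; that is, it replaces each color $j$ by $|A\cap[1,j]|$. We write $\pi_AX$ for the same recoloring of a forest $X$. For $\sigma\in\s_m$ and $0\le k\le m$, let $\sigma'$ and $\sigma''$ be the standardizations of $\sigma_1\cdots\sigma_k$ and $\sigma_{k+1}\cdots\sigma_m$, and let $A'$ and $A''$ be the sets of letters in these two words. Writing $\Delta(v)=\sum v'\otimes v''$, define
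\begin{align*}
 (F_\sigma\otimes v)(F_\omega\otimes w)&=(F_\sigma\cdot F_\omega)\otimes(v\cdot w),\\
 \Delta_\HH(F_\sigma\otimes v)&=\sum_{k=0}^m\sum\,(F_{\sigma'}\otimes\pi_{A'}v')\otimes(F_{\sigma''}\otimes\pi_{A''}v'') .
\end{align*}
Here $F_\sigma\cdot F_\omega$ is the shifted shuffle product of $\ssym$.

\begin{theo}
These operations make $\HH$ a connected bigraded Hopf algebra. Its parts with $n=0$ and with $m=0$ are the Hopf subalgebras $\ssym$ and $\ysym$. Its part with $m=1$ is the $\ysym$-bimodule $\msym$, on which $\Delta_\HH=\rho+\rho'$. In the basis $B_{\sigma,X}=F_\sigma\otimes B_X$, the product has nonnegative integer coefficients, and
\[
 \Delta_\HH(B_{\sigma,Z})=\sum B_{\sigma',\,\pi_{A'}X}\otimes B_{\sigma'',\,\pi_{A''}Y} .
\]
The sum is over all $k$ and all factorizations $Z=X\bk Y$ in which the positive colors of $X$ lie in $A'$ and those of $Y$ lie in $A''$.
\end{theo}

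\begin{proof}
Consider pairs of words $(y,x)$ with all letters distinct, up to order-preserving relabeling. To multiply two pairs, shift the second above the first, shuffle the two words $y$, and shuffle the two words $x$. To comultiply, deconcatenate both words. These operations are associative and coassociative. They are compatible because, as before, cutting a shuffle amounts to shuffling the pieces. So the pairs span a connected bigraded bialgebra.

Send $(y,x)$ to $F_\sigma\otimes F_{(\tau(x),\lambda)}$, where $\sigma$ is the standardization of $y$ and $\lambda_i=\#\{j:y_j<x_i\}$. This map is onto $\HH$, and it carries the two operations to the ones displayed above. Hence $\HH$ is a connected bigraded bialgebra, and so a Hopf algebra. The statements about $n=0$, $m=0$, and $m=1$ can be read from the definitions, and positivity follows from Theorem~\ref{thm:normal}(iii).

Let $A=\{a_1<a_2<\cdots\}$ and $a_0=0$. Then $|A\cap[1,j]|\ge r$ if and only if $j\ge a_r$. So $E_X\circ\pi_A=E_{X'}$, where $X'$ is $X$ with each color $r$ replaced by $a_r$. This replacement preserves normality. Dually, $\pi_A(B_X)=B_{\pi_AX}$ if all positive colors of $X$ lie in $A$, and $\pi_A(B_X)=0$ otherwise. The coproduct formula now follows from Theorem~\ref{thm:normal}(i).
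\end{proof}

The terms with $m=k=1$ are the coaction formula of Theorem~\ref{thm:normal}(ii) for $\msym$.

\end{document}
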